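\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\crs}{cr}

\title{String Graph Obstacles of Girth Four via Crossing Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string graph obstacle is a graph that cannot be realized as the intersection graph of plane curves, although all of its proper induced minors can. Chudnovsky, Eppstein, and Fischer found infinitely many obstacles that have girth four, contain no $K_{2,3}$ subgraph, and become planar when one edge is removed. We give a short, self-contained proof of their theorem. A count of crossings modulo two shows that their graphs are not string graphs, and two planarity arguments show that they are minimal. No string is ever trimmed or rerouted.
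\end{abstract}

\section{Introduction}

A graph is a \emph{string graph} if its vertices can be assigned curves in the plane so that two curves meet exactly when their vertices are adjacent. These graphs go back to Sinden's work on circuit layout~\cite{Sin}, which shows that subdividing every edge of a non-planar graph gives a non-string graph. The class is closed under vertex deletion (discard a curve) and edge contraction (unite two curves), and hence under taking \emph{induced minors}. It is therefore determined by its \emph{obstacles}, the non-string graphs whose proper induced minors are all string graphs.

Kratochv\'il~\cite{Kra} showed that the number of obstacles is infinite, using graphs with large cliques. Chudnovsky, Eppstein, and Fischer proved that this remains true among very sparse graphs. Call a graph \emph{near-planar} if deleting one of its edges leaves a planar graph.

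\begin{theorem}[Chudnovsky, Eppstein, and Fischer~\cite{CEF}]\label{thm:main}
Infinitely many string graph obstacles have girth four, contain no $K_{2,3}$ subgraph, and are near-planar.
\end{theorem}

Their proof, the only one we know of, works directly with strings. To exclude a representation of their graphs, they normalize and trim it, extract a plane drawing of a subgraph, reroute two strings into one face, and reduce to a drawing problem for an auxiliary two-colored graph subject to six conditions. To prove minimality, they modify a representation in ten separate cases.

In Section~\ref{sec:girth} we keep their graphs and replace both arguments. To exclude a representation, we apply van Kampen's parity lemma~\cite{vK} to ten paths joined in the pattern of $K_5$. The lemma says that a sum of three crossing counts is odd, and we show that each of them is even. For minimality, we contract a matching to reach a planar graph. There are two cases, one read off from a fixed drawing and one from the minimal non-planarity of $K_{3,3}$.

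The three tools that we use are known, and we prove each in a few lines in Section~\ref{sec:prelim}. The use of van Kampen's method to certify non-string graphs is due to White~\cite{Whi}, who applied it to the Heawood graph. The matching criterion appears in~\cite{CEF}, where it is used for subcubic obstacles rather than for Theorem~\ref{thm:main}; it is also a special case of a result of Pach, Reed, and Yuditsky~\cite{PRY}.

\section{Preliminaries}\label{sec:prelim}

A \emph{string} is the image of a continuous map $[0,1]\to\mathbb R^2$. (Allowing only simple arcs defines the same class of graphs~\cite[Lemma~2.2]{Mat}.) Two subgraphs are \emph{anticomplete} if they share no vertex and no edge joins them. A drawing of a graph is \emph{generic} if its edges are polygonal curves and its corners, meaning its vertices and bends, are distinct points with no three on a line.

\begin{observation}[cf.~\cite{Whi}]\label{obs:drawing}
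Every string graph has a generic drawing in which anticomplete edges do not cross.
\end{observation}

\begin{proof}
Place each vertex on its string, and draw each edge within the union of the strings of its ends. Anticomplete edges become disjoint compact sets, so they stay disjoint in any sufficiently close generic approximation.
\end{proof}

For polygonal curves $P,Q$ in general position with no common corner, let $\crs(P,Q)\in\mathbb Z_2$ be the parity of the number of crossings between a segment of $P$ and a segment of $Q$. Then
\begin{equation}\label{eq:even}
\crs(P,Q)=0\quad\text{if $P$ and $Q$ are both closed.}
\end{equation}
Indeed, $Q$ is a sum of triangles modulo two, and $P$ leaves each triangle as often as it enters.

\begin{lemma}[van Kampen~\cite{vK}]\label{lem:parity}
In a generic drawing of a graph, choose five vertices and a path between each two of them, such that paths with no common end are vertex-disjoint. Then $\sum\crs(P,Q)=1$, where the sum is over the fifteen pairs $\{P,Q\}$ of paths with no common end.
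\end{lemma}

\begin{proof}
Replace one path by the segment between its ends. The path and the segment form a closed curve, and so do the three curves joining the other three vertices. By \eqref{eq:even}, the sum is unchanged. After ten such steps we have a straight-line drawing of $K_5$. It has $1$, $3$, or $5$ crossings, according as its convex hull has $3$, $4$, or $5$ corners.
\end{proof}

\begin{lemma}[\cite{CEF,PRY}]\label{lem:matching}
A graph $H$ is a string graph whenever $H/M$ is planar for some matching $M$.
\end{lemma}

\begin{proof}
Embed $H/M$ in the plane, keeping parallel edges. Assign to each vertex $v$ of $H$ the star formed by the image of $v$ and the nearer half of each edge of $E(H)\setminus M$ incident with $v$. A star can be traced by a curve, so it is a string. The stars of $u$ and $v$ share their center if $uv\in M$, share the midpoint of $uv$ if $uv\in E(H)\setminus M$, and are otherwise disjoint.
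\end{proof}

\section{Triangle-free Obstacles}\label{sec:girth}

Fix $n\ge4$. The graph $G_n$, called $\hat N_n$ in~\cite{CEF}, has $3n+8$ vertices and consists of:
\begin{itemize}
\item a chain of four-cycles $w_{i-1}r_iw_ib_i$, for $1\le i\le n$, called \emph{links};
\item a vertex $R$ adjacent to every \emph{red} vertex $r_i$, a vertex $B$ adjacent to every \emph{blue} vertex $b_i$, and a vertex $J$ adjacent to $R$ and $B$;
\item a vertex $p$ joined to $w_0$, $w_n$, and $J$ by the two-edge paths $psw_0$, $ptw_n$, and $pqJ$.
\end{itemize}
Exchanging the two colors (and $R$ with $B$) is an automorphism of $G_n$. So is reversing the chain (and exchanging $s$ with $t$).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.8cm,
  v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm,font=\small}]
\foreach \i in {0,...,4} {\node[v] (w\i) at (2*\i,0) {$w_{\i}$};}
\node[v,fill=red!25] (R) at (4,2) {$R$};
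\node[v,fill=blue!20] (B) at (4,-2) {$B$};
\node[v] (J) at (4,3) {$J$};
\node[v] (q) at (4,4) {$q$};
\node[v] (p) at (4,5) {$p$};
\node[v] (s) at (0,5) {$s$};
\node[v] (t) at (8,5) {$t$};
\foreach \i/\j in {1/0,2/1,3/2,4/3} {
  \node[v,fill=red!25] (r\i) at (2*\i-1,1) {$r_{\i}$};
  \node[v,fill=blue!20] (b\i) at (2*\i-1,-1) {$b_{\i}$};
  \draw (w\j)--(r\i)--(w\i)--(b\i)--(w\j) (R)--(r\i) (B)--(b\i);
}
\draw (w0)--(s)--(p)--(t)--(w4) (p)--(q)--(J)--(R);
\draw[dashed,rounded corners=12pt] (J)--(9.2,3)--(9.2,-2)--(B);
\end{tikzpicture}
\caption{The graph $G_4$. The solid edges form the plane drawing $D$, and the dashed edge is $JB$.}
\label{fig:graph}
\end{figure}

Let $D$ be the plane drawing of $G_n-JB$ illustrated in Figure~\ref{fig:graph}. The chain runs horizontally, with the red vertices and $R$ above it and the blue vertices and $B$ below. The path $w_0sptw_n$ passes over $R$, and the path $pqJR$ descends from it. In $D$, every link bounds a face, and every $w_i$ lies on a face with $R$ and on a face with $B$.

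\begin{observation}\label{obs:sparse}
$G_n$ has girth four, has no $K_{2,3}$ subgraph, and is near-planar.
\end{observation}

\begin{proof}
The drawing $D$ shows near-planarity. Every cycle through one of $J,q,p,s,t$ has length at least five, so any triangle or $K_{2,3}$ avoids these vertices. The rest of the graph is bipartite, with the $r_i$ and $b_i$ on one side, and no two of its vertices have three common neighbors. The links are four-cycles.
\end{proof}

\begin{lemma}\label{lem:nonstring}
$G_n$ is not a string graph.
\end{lemma}

\begin{proof}
Suppose that it is, and draw it as in Observation~\ref{obs:drawing}. Join the five vertices $R,B,w_0,w_2,w_n$ by the path $RJB$, the red and blue \emph{spokes}
\[
Rr_1w_0,\quad Rr_2w_2,\quad Rr_nw_n,\qquad Bb_1w_0,\quad Bb_2w_2,\quad Bb_nw_n,
\]
and the three \emph{rim paths}
\[
P=w_0r_1w_1r_2w_2,\qquad Q=w_2r_3w_3\cdots r_nw_n,\qquad S=w_ntpsw_0.
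\]
For $i\in\{0,2,n\}$, let $C_i$ be the cycle formed by $RJB$ and the two spokes ending at $w_i$.

Any two of these ten paths with no common end are vertex-disjoint. Either exactly one of them is a rim path, or they are a red and a blue spoke. In the latter case they are anticomplete, as $n\ge4$, and do not cross. Thus Lemma~\ref{lem:parity} gives
\begin{equation}\label{eq:odd}
\crs(S,C_2)+\crs(P,C_n)+\crs(Q,C_0)=1.
\end{equation}

The first term is zero, since $S$ is anticomplete to $C_2$. For the second, write $C_n$ as the sum modulo two of the cycles
\[
Z_R=Jqptw_nr_nRJ\qquad\text{and}\qquad Z_B=Jqptw_nb_nBJ,
\]
and let $P'$ be the path obtained from $P$ by replacing each $r_i$ with $b_i$. Then $P$ is anticomplete to $Z_B$, and $P'$ is anticomplete to $Z_R$. Moreover, $P$ and $P'$ together form a closed curve sharing no vertex with $Z_R$, so $\crs(P,Z_R)=\crs(P',Z_R)$ by \eqref{eq:even}. Hence
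\[
\crs(P,C_n)=\crs(P,Z_R)+\crs(P,Z_B)=\crs(P',Z_R)+\crs(P,Z_B)=0.
\]
The same argument, with $Q$ in place of $P$ and with the cycles $Jqpsw_0r_1RJ$ and $Jqpsw_0b_1BJ$, gives $\crs(Q,C_0)=0$. This contradicts \eqref{eq:odd}.
\end{proof}

The step in which each of two paths avoids one half of a cycle is the classical idea behind Janiszewski's theorem and Alexander's lemma in plane topology; see~\cite{New}.

\begin{lemma}\label{lem:minimal}
If $H$ is obtained from $G_n$ by deleting one vertex or contracting one edge, then $H$ is a string graph.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:matching}, it suffices to find a matching $M$ of $H$ with $H/M$ planar. Deleting $B$, or symmetrically $R$, already leaves a planar graph. Up to the two symmetries of $G_n$, every other operation falls under one of the following cases.

\medskip\noindent
\emph{Case 1: we delete $w_i$ or $r_i$, or contract an edge incident with $b_i$.}
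Perform the operation in $D$. We can then bring $R$ and $B$ onto a common face by contracting at most one further edge, which joins $B$ to the chain:
\begin{itemize}
\item Deleting $w_i$ merges a face at $R$ with a face at $B$, and no contraction is needed.
\item Deleting $r_i$ puts $b_i$ on a face with $R$. Contract $Bb_i$.
\item A contracted edge at $b_i$ lies on a path $Bb_iw_j$, and $w_j$ is on a face with $R$. Contract the other edge of this path.
\end{itemize}
Let $M$ consist of this further edge, if any, and $JR$. Once $M$ is contracted, the one edge $JB$ missing from the drawing joins $R$ to $B$, and we draw it in their common face.

\medskip\noindent
\emph{Case 2: we delete one of $s,p,q,J$, or contract an edge incident with one of $s,q,J$.}
Let $M$ consist of $Rr_1$ and $Bb_1$; if the operation contracts one edge of $psw_0$ or $pqJ$, add the other edge of that path. This is a matching of $H$.

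Put $G^*=G_n/\{Rr_1,Bb_1\}$ and $X=G^*-\{w_0,s,q,J\}$. The subgraph $X$ attaches to the rest of $G^*$ only at $R,B,p$. These three vertices are the neighbors of the deleted connected set $\{w_0,s\}$, so they share a face in the plane drawing of $X$ inherited from $D$.

In $G^*$, replace $X$ by a star with a new center $x$ and leaves $R,B,p$. The result is $K_{3,3}$, with sides $\{R,B,p\}$ and $\{x,w_0,J\}$, in which $pw_0$ and $pJ$ are subdivided. The operation, together with the contraction of the third edge of $M$ if there is one, either deletes a vertex of this graph or contracts a whole edge of the underlying $K_{3,3}$ not incident with $x$. Either way the graph becomes planar. Now put $X$ back in place of the star, omitting $p$ if it was deleted. This preserves planarity, because three attachment points have only one cyclic order up to reflection. The resulting graph is $H/M$.
\end{proof}

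\begin{proof}[Proof of Theorem~\ref{thm:main}]
String graphs are closed under induced minors, so Lemmas~\ref{lem:nonstring} and~\ref{lem:minimal} show that $G_n$ is an obstacle for every $n\ge4$. These graphs have distinct orders, and Observation~\ref{obs:sparse} supplies the remaining properties.
\end{proof}

\end{document}
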